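\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\eop}{\hfill $\Box$\par\bigskip}
\newcommand{\head}[1]{\bigskip\begin{center}{\large #1}\end{center}}
\newcommand{\runin}[1]{\par\bigskip\noindent{\bf #1}\ }

\newcommand{\Moo}{\mathcal{M}^{\circ\circ}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Fil}{\mathrm{Fil}}

\begin{document}

\title{Periods and the group law on deformations\\
of a K3 surface of finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a K3 surface of finite height $h$ over a perfect field of odd
characteristic $p$. J.-D.~Yu showed that the deformations of $X$ along which
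the enlarged formal Brauer group stays constant form a $p$-divisible formal
group of dimension $h-1$ and slope $2/h$. We give a simpler proof. A single
period map identifies these deformations with a group of linear maps. This
gives the group law, together with a formula for multiplication by $p^2$
that shows both the divisibility and the slope.
\end{abstract}

\head{1. Introduction}

Fix an odd prime $p$ and a perfect field $k$ of characteristic $p$. Write
$W=W(k)$, $K=W[1/p]$, and $\sigma$ for the Frobenius of $k$, $W$ and $K$.

Let $X/k$ be a K3 surface of height $h<\infty$, with enlarged formal Brauer
group $\Psi$ (\cite{AM}). Denote by $\mathcal{M}$ and $\mathcal{D}_{\leq 1}$
the deformation spaces of $X$ and of $\Psi$ over artinian local $k$-algebras
with residue field $k$. Both are formally smooth. The first has dimension
$20$. The second has dimension $21-h$, since $\Psi$ is a $p$-divisible group
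of dimension $1$ and height $22-h$. The natural map
$\mathcal{M}\to\mathcal{D}_{\leq 1}$ is formally smooth
(\cite{NO}, Cor.~3.21). Its fiber over the trivial deformation is therefore
of the form
\[ \Moo\simeq\Spf k[[t_1,\dots,t_n]],\qquad n=h-1. \]
To each point $Y$ of $\Moo$, crystalline cohomology attaches an extension
$\PP_Y$ of one constant $F$-crystal by another (see \S 2.3).

\medskip
Our purpose is to give a simple proof of the theorem of Yu \cite{Y}:
{\em the space $\Moo$ has a natural structure of commutative formal group,
in which addition corresponds to the Baer sum of the extensions $\PP_Y$, and
this group is $p$-divisible of dimension $h-1$ and slope $2/h$.}

\medskip
Yu builds the sum of two surfaces one infinitesimal thickening at a time, by
lifting Hodge filtrations. He proves divisibility by excluding $p$-torsion
over $\bar k[[t]]$ through a system of congruences, and he obtains the slope
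by adapting Chai's theory of leaves with two slopes \cite{C}. For Shimura
varieties of Hodge type there is now a general description of the completions
of leaves, due to Caraiani--Scholze \cite{CS}, Kim \cite{Ki} and
D'Addezio--van Hoften \cite{DH}. It rests on groups of self-quasi-isogenies
of $p$-divisible groups, and it reaches K3 surfaces through a polarization
and the Kuga--Satake construction.

We use none of these results. Instead we show, by Taylor's formula and
induction on the degree, that periods identify $\Moo$ with a functor which is
visibly group valued. So there are no surfaces to construct and no group
axioms to check. An identity of semilinear algebra then becomes the formula
\[ [p^2](t)=\theta(t_1^{p^h},\dots,t_n^{p^h}) \]
with $\theta$ an invertible change of coordinates, and this replaces both
the torsion computation and the appeal to \cite{C}. The geometric facts we
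need are listed at the start of \S 2, and they are also the starting point
of \cite{Y}.

Two of the ideas are classical. Reading coordinates from the periods of a
crystal is the method of Deligne and Illusie in the ordinary case \cite{D2},
following Dwork. Describing formal groups by power series with integral
differential is due to Honda \cite{H}, Fontaine \cite{F} and Katz \cite{K2}.
The lemma of \S 2.1 is a variant of Fontaine's description of the points of a
formal group, stated for a space not yet known to be a group, and we prove it
directly.

\head{2. Group structure on $\Moo$}

Put $S=\Moo=\Spf k[[t]]$ and $A=W[[t]]$, where $t=(t_1,\dots,t_n)$. On any
power series ring over $K$, let $\varphi$ act by $\sigma$ on the coefficients
and raise each variable to the $p$-th power. We use the following known
facts.

\medskip\noindent
(a) {\em Slopes} (\cite{Il}, II.7.2; \cite{K1}, Thm.~1.6.1). The $F$-crystal
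$H=H^2_{cris}(X/W)$ is a direct sum $H_{<1}\oplus H_1\oplus H_{>1}$, with
ranks $h$, $22-2h$, $h$ and slopes $1-1/h$, $1$, $1+1/h$. The cup product is
symmetric and perfect, and $\pair{Fx}{Fy}=p^2\sigma\pair{x}{y}$. Thus
$H_{<1}$ and $H_{>1}$ are isotropic and dual to each other, and $H_{<1}$ is
the orthogonal complement of $H_{\leq 1}=H_{<1}\oplus H_1$.

\medskip\noindent
(b) {\em The universal family} (\cite{D1}, \S 2). The second crystalline
cohomology of the family over $S$ is a free $A$-module $\HH$ with an
integrable connection $\nabla$, a horizontal perfect pairing and a horizontal
$\varphi$-linear map $F$. Its fiber at $t=0$ is $H$. Let $\Fil\subset\HH$ be
the preimage of the first step of the Hodge filtration of the de Rham
cohomology $\HH/p\HH$. Then $\HH/\Fil\simeq k[[t]]$ and
$F(\Fil)\subset p\HH$. For each nonzero tangent vector $\partial$ at the
origin, the map $\Fil\to H^2(X,\mathcal{O}_X)$ induced by $\nabla_\partial$
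is nonzero. (This is local Torelli: the map is cup product with the
Kodaira--Spencer class, and Serre duality applies.)

\medskip\noindent
(c) {\em The enlarged formal Brauer group} (\cite{NO}, Thms.~3.16 and 3.20;
see also \cite{In}, \S 3). For a deformation $Y$ of $X$ over an artinian
ring, there is a morphism of crystals from the covariant Dieudonn\'e crystal
of the enlarged formal Brauer group of $Y$ to the second crystalline
cohomology of $Y$. It commutes with base change, and for $Y=X$ its image is
$H_{\leq 1}$.

\medskip
Write $M=H_{>1}$ and $F_1=p^{-1}F$. Since $H_{<1}$ has slope less than one,
we can fix $a_0\in H_{<1}$ with $Fa_0\notin pH$. By (b), $F$ has rank at most
one on $H/pH$, so its image there is spanned by $Fa_0$. Hence
$F_1M\subset M$. As $(M,F_1)$ has rank $h$ and slope $1/h$, the quotient
$M/F_1M$ has length one. So $M$ has bases $b_0,\dots,b_n$ and
$b'_0,\dots,b'_n$ with
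\[ F_1b_0=pb'_0,\qquad F_1b_i=b'_i\quad(1\leq i\leq n). \]
Set
\[ N=\textstyle\bigwedge^2_W M,\qquad F_N=F_1\wedge F_1. \]
Then $N/F_NN$ is a $k$-vector space of dimension $n$, with basis
$b'_i\wedge b'_0$ $(1\leq i\leq n)$.

\runin{2.1.} The group functor $\GG$.

\medskip
By a {\em disc} we mean a formal scheme $T=\Spf k[[x]]$, where
$x=(x_1,\dots,x_r)$ and $r\geq 0$. Following \cite{K2}, \S 5.1, put
\[ C(T)=\{f\in K[[x]] : f(0)\in W,\ \partial f/\partial x_i\in W[[x]]
   \text{ for all } i\}\,/\,W[[x]]. \]
Monomial by monomial,
$C(T)=\prod_{\alpha\neq 0}\big(\gcd(\alpha)^{-1}W/W\big)\,x^\alpha$.
In particular, the classes killed by $p$ are the classes $w^p/p$, where
$w\in k[[x]]$ has no constant term, and such a class determines $w$. Also, a
class $f\in C(S)$ has no terms of degree less than $p$, and it begins
\[ f=\sum_{j=1}^n\tau_j(f)\,t_j^p/p+(\text{terms of degree}>p). \]
This defines a $W$-linear map $\tau=(\tau_1,\dots,\tau_n):C(S)\to k^n$, which
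kills $\varphi C(S)$.

A morphism of discs is a tuple $u$ of power series over $k$ without constant
terms. Lift it to such a tuple over $W$ and put $u^*f=f(u)$. In Taylor's
formula
\[ f(u+w)-f(u)=\sum_{\beta\neq 0}(\partial^\beta f)(u)\,
   \frac{w^\beta}{\beta!} \]
every $\partial^\beta f$ is integral, and so is $w^\beta/\beta!$ when $p$
divides $w$. Hence the class $u^*f$ does not depend on the lift. For the same
reason $u^*$ commutes with $\varphi$, as $\varphi(u)\equiv u^p \pmod p$.

Now let $u$ and $u+w$ be two morphisms $T\to S$, where $w$ has only terms of
degree at least $d\geq 1$. The Taylor terms with all $\beta_j<p$ are integral,
and those with $|\beta|>p$ have degree greater than $pd$. Only the terms in
$w_1^p,\dots,w_n^p$ remain, so
\begin{equation}\label{taylor}
(u+w)^*f-u^*f=\sum_{j=1}^n\tau_j(f)\,w_j^p/p+(\text{terms of degree}>pd).
\end{equation}

Define a contravariant functor from discs to abelian groups by
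\[ \GG(T)=\{\,W\text{-linear maps }\lambda:N\to C(T)
   \text{ with }\lambda F_N=\varphi\lambda\,\}. \]
Call $\lambda\in\GG(S)$ {\em nondegenerate} if the induced map
$\tau\lambda:N/F_NN\to k^n$ is bijective.

\runin{Lemma.}
{\em If $\lambda\in\GG(S)$ is nondegenerate, then $u\mapsto u^*\lambda$ is a
bijection $\Mor(T,S)\to\GG(T)$ for every disc $T$.}

\medskip\pf
Choose $\nu_1,\dots,\nu_n\in N$ that $\tau\lambda$ sends to the standard
basis of $k^n$. If $w\neq 0$ has lowest degree $d$, then by \eqref{taylor} the
maps $(u+w)^*\lambda$ and $u^*\lambda$ differ in degree $pd$ on some $\nu_j$.
This proves injectivity.

Let $\mu\in\GG(T)$, and let $u:T\to S$ be such that
$\delta=\mu-u^*\lambda$ is nonzero. Let $m$ be the lowest degree occurring in
the values of $\delta$, and let $\delta_m$ be the part of $\delta$ of degree
$m$. The values of $\delta F_N=\varphi\delta$ begin in degree at least $pm$.
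So $\delta_m$ factors through $N/F_NN$, and its values are killed by $p$.
Therefore $m=pd$ and $\delta_m(\nu_j)=w_j^p/p$ for some forms $w_j\in k[x]$
of degree $d$. By linearity,
\[ \delta_m(\nu)=\sum_j\tau_j(\lambda(\nu))\,w_j^p/p
   \qquad\text{for all }\nu\in N. \]
By \eqref{taylor}, the values of $\mu-(u+w)^*\lambda$ begin in degree greater
than $m$. Start from $u=0$ and repeat. The degrees of the corrections $w$
increase, so their sum converges to a morphism $u$ with $u^*\lambda=\mu$.
\eop

\runin{2.2.} The period map.

\medskip
Over $K[[t]]$ there is a unique horizontal section of $\HH$ through each
element of $H$. This gives an identification
\[ \HH\subset\HH\otimes_AK[[t]]=H\otimes_WK[[t]]. \]
Under it $\nabla$ is $1\otimes d$. Because $F$ and the pairing are horizontal,
$F$ is $F\otimes\varphi$ and the pairing is the bilinear extension of the one
on $H$. In particular
\begin{equation}\label{frob}
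\pair{F_1y}{F_1z}=\varphi\pair{y}{z}\qquad(y,z\in H\otimes K[[t]]).
\end{equation}

On $S$ the enlarged formal Brauer group is constant, and so is its
Dieudonn\'e crystal. Evaluating (c) on the rings $A/(p^m,(t)^m)$ and passing
to the limit, we get horizontal sections of $\HH$ itself through all elements
of $H_{\leq 1}$. In other words,
\[ H_{\leq 1}\subset\HH. \]
By Nakayama's lemma, any basis of $H_{\leq 1}$ extends to a basis of $\HH$.
So for $L=H_{<1}\otimes K[[t]]$ we have $\HH\cap L=H_{<1}\otimes A$.

Call $c\in\HH$ a {\em lift} of $b\in M$ if $c-b\in L$. Equivalently, $c$ and
$b$ define the same linear form on $H_{\leq 1}$. Lifts exist, because the
pairing on $\HH$ is perfect and $H_{\leq 1}\otimes A$ is a direct summand.
The derivatives of a lift, and the difference of two lifts of $b$, lie in
$\HH\cap L=H_{<1}\otimes A$. Hence
\[ \pi(b,b')=\text{the class of }\pair{c}{b'}\qquad
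   (b,b'\in M,\ c\text{ a lift of }b) \]
is a well-defined $W$-bilinear map $M\times M\to C(S)$.

\runin{Lemma.}
{\em The map $\pi$ is alternating, and the resulting map $\pi:N\to C(S)$ is
a nondegenerate element of $\GG(S)$.}

\medskip\pf
Since $L$ and $M$ are isotropic,
$0=\pair{c-b}{c-b}=\pair{c}{c}-2\pair{c}{b}$. As $p$ is odd,
$\pair{c}{b}\in A$, that is, $\pi(b,b)=0$.

Since $Fa_0\notin pH$, the element $a_0$ is not in $\Fil+(t)\HH$, so it
generates $\HH/\Fil$. Subtracting a multiple of $a_0$, we may take the lift
$c$ of $b$ in $\Fil$. Then $F_1c$ lies in $\HH$ and is a lift of $F_1b$. Now
\eqref{frob} says that $\pi(F_1b,F_1b')=\varphi\pi(b,b')$. Thus
$\pi\in\GG(S)$.

As $N/F_NN$ has dimension $n$, it remains to show that $\tau\pi$ is onto. Let
$y\in\Fil$, so that $F_1y\in\HH$. By \eqref{frob},
\begin{equation}\label{ks}
p^{-1}\varphi\pair{y}{b_0}=\pair{F_1y}{b'_0}.
\end{equation}
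Setting $t=0$, we see that the nonzero linear form $\pair{\,\cdot\,}{b_0}$ on
$H/pH$ kills the image of $\Fil$. It therefore identifies
$H^2(X,\mathcal{O}_X)$ with $k$. Let $\kappa_j(y)\in k$ be the coefficient of
$t_j$ in $\pair{y}{b_0}$, reduced modulo $p$. This is the image of
$\nabla_{\partial/\partial t_j}\,y$ in $H^2(X,\mathcal{O}_X)$. By local
Torelli the vectors $(\kappa_j(y))_j$, for $y\in\Fil$, span $k^n$. Hence so
do the vectors $(\kappa_j(y)^p)_j$.

Let $c_i$ be a lift of $b_i$. By Nakayama's lemma we can write
$F_1y\equiv\sum_i g_ic_i$ modulo $H_{\leq 1}\otimes A$, with $g_i\in A$.
Compare the terms of degree $p$ in \eqref{ks}, modulo $A$. Since
$\pair{c_i}{b'_0}$ is integral in degrees less than $p$, we find
\[ (\kappa_j(y)^p)_j=\sum_i g_i(0)\,\tau\pi(b_i\wedge b'_0). \]
So $\tau\pi$ is onto.
\eop

\runin{2.3.} The group law.

\medskip
The orthogonal complement $\PP$ of $H_1$ in $\HH$ is spanned by $H_{<1}$ and
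the lifts $c_i$. It is thus an extension of $F$-crystals
\[ 0\to H_{<1}\otimes A\to\PP\to M\otimes A\to 0. \]
Its pull-back along a point $Y\in\Moo(R)$ is the extension $\PP_Y$ considered
in \cite{Y}, \S 2.2.

\runin{Theorem.}
{\em There is a unique commutative formal group law $\boxplus$ on $\Moo$ such
that $\PP_{Y\boxplus Z}$ is the Baer sum of $\PP_Y$ and $\PP_Z$, for all
artinian $R$ and all $Y,Z\in\Moo(R)$. It has dimension $h-1$, and
$u\mapsto u^*\pi$ is an isomorphism of groups $\Mor(T,\Moo)\to\GG(T)$ for
every disc $T$.}

\medskip\pf
By the two lemmas, $(S,\pi)$ represents $\GG$. Finite products of discs are
discs, so Yoneda's lemma makes $S$ a commutative formal group. Its addition
is the unique morphism $s:S\times S\to S$ with
\begin{equation}\label{sum}
s^*\pi=\mathrm{pr}_1^*\pi+\mathrm{pr}_2^*\pi.
\end{equation}

It remains to translate \eqref{sum} into Baer sums. Over a disc $T$, let
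$\QQ$ be an extension of $F$-crystals of $M\otimes W[[x]]$ by
$H_{<1}\otimes W[[x]]$ whose fiber at the origin is $H_{<1}\oplus M$. As in
\S 2.2, horizontal sections embed $\QQ$ in $(H_{<1}\oplus M)\otimes K[[x]]$,
compatibly with $\nabla$ and $F$. The image is spanned by $H_{<1}$ and
elements $b_i+e_i$ with $e_i\in H_{<1}\otimes K[[x]]$. The classes of the
$e_i$ modulo $H_{<1}\otimes W[[x]]$ therefore determine $\QQ$. They commute
with pull-back, and they add under Baer sum. For $\QQ=\PP$ they are the same
data as $\pi$, since $H_{<1}$ is dual to $M$. So \eqref{sum} says that
$s^*\PP$ is the Baer sum of $\mathrm{pr}_1^*\PP$ and $\mathrm{pr}_2^*\PP$.
Pulling back along $(Y,Z)$ gives the stated property.

Conversely, since $de_i=\nabla(b_i+e_i)$, the terms of degree less than $m$
in the classes of the $e_i$ depend only on the restriction of $\QQ$ to
$k[[x]]/(x)^m$. Any law with the stated property thus satisfies \eqref{sum}
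in every degree, and so it equals $s$.
\eop

By uniqueness, the law does not depend on the coordinates $t$, and it is
compatible with isomorphisms of K3 surfaces and with extensions of the
perfect field $k$. It is the law of \cite{Y}, \S 2.3, where the sum of two
surfaces is built so that its extension is the Baer sum.

\head{3. Divisibility}

We now compute multiplication by $p^2$. Put $q=p^h$, and let $\rho:S\to S$ be
the $k$-morphism $(t_1,\dots,t_n)\mapsto(t_1^q,\dots,t_n^q)$.

\runin{Lemma.}
{\em There is an automorphism $\theta$ of the formal $k$-scheme $S$ with
$[p^2]=\theta\circ\rho$.}

\medskip\pf
The operator $F_1$ has positive slope on $M$, so it is nilpotent on the
$h$-dimensional space $M/pM$. Hence $F_1^hM\subset pM$. Both submodules have
colength $h$, so they are equal. It follows that
\[ F_N^hN=p^2N. \]
Thus $\varepsilon=p^2F_N^{-h}$ is a $\sigma^{-h}$-linear bijection of $N$
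that commutes with $F_N$.

Let $\sigma$ act on $C(S)$ through the coefficients, so that
$\varphi^h=\rho^*\sigma^h$. The $W$-linear map $\pi'=\sigma^h\pi\varepsilon$
lies in $\GG(S)$, and it is nondegenerate because
$\tau\pi'=\sigma^h(\tau\pi)\varepsilon$. By \S 2.1, both $(S,\pi)$ and
$(S,\pi')$ represent $\GG$. So $\pi'=\theta^*\pi$ for an automorphism
$\theta$ of $S$, and
\[ [p^2]^*\pi=p^2\pi=\pi F_N^h\varepsilon=\varphi^h\pi\varepsilon
   =\rho^*\pi'=(\theta\circ\rho)^*\pi. \]
By \S 2.1 again, $[p^2]=\theta\circ\rho$.
\eop

\runin{Theorem.}
{\em The formal group $\Moo$ is $p$-divisible. It has height $h(h-1)/2$ and
is isoclinic of Frobenius slope $2/h$.}

\medskip\pf
By the lemma, $[p^2]$ is finite and flat of degree $q^n=p^{h(h-1)}$. So $[p]$
has finite kernel, and it is an isogeny of degree $p^{h(h-1)/2}$. The lemma
also shows that the kernel of $[p^2]$ is defined by the ideal
$(t_1^q,\dots,t_n^q)$, which defines the kernel of the $h$-th iterate of the
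relative Frobenius. These two isogenies therefore differ by an isomorphism,
and every slope equals $2/h$. (For $h=1$ the group is trivial.)
\eop

\head{4. Remarks}

\noindent{\bf 4.1.}
Yu asks for the Dieudonn\'e module of $\Moo$ in terms of $H$
(\cite{Y}, \S 4.4). The period map gives the answer
\[ \big(\textstyle\bigwedge^2H_{>1},\ p^{-2}F\wedge F\big), \]
as one would expect by analogy with \cite{C}. To see this, recall from
\cite{K2}, \S\S 5.3--5.5, that the contravariant crystalline Dieudonn\'e
module of the $p$-divisible formal group $S$ is
\[ D=\{f\in C(S): s^*f=\mathrm{pr}_1^*f+\mathrm{pr}_2^*f\}, \]
with Frobenius $\varphi$. It is free of rank equal to the height, $\varphi$ is
nilpotent on $D/pD$, and $D/\varphi D$ has dimension $n$. By \eqref{sum},
$\pi$ maps $N$ into $D$. The composite $N/F_NN\to D/\varphi D\to k^n$ is
bijective, so $D=\pi(N)+\varphi D$. Iterating gives $D=\pi(N)+pD$, so $\pi$
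maps $N$ onto $D$. Both modules have rank $h(h-1)/2$, and hence $\pi:N\to D$
is an isomorphism.

\runin{4.2.}
The construction is effective. Given the connection on $\PP$, the induction
of \S 2.1 solves \eqref{sum} degree by degree. It computes the group law up
to degree $d$ from the periods up to degree $pd$.

\begin{thebibliography}{MM}

\bibitem[AM]{AM} M. Artin and B. Mazur,
  Formal groups arising from algebraic varieties.
  {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 10 (1977), 87--131.

\bibitem[C]{C} C.-L. Chai,
  Canonical coordinates on leaves of $p$-divisible groups:
  The two-slope case. Preprint, 2005.

\bibitem[CS]{CS} A. Caraiani and P. Scholze,
  On the generic part of the cohomology of compact unitary Shimura varieties.
  {\em Ann. of Math.} 186 (2017), 649--766.

\bibitem[D1]{D1} P. Deligne,
  Rel\`evement des surfaces K3 en caract\'eristique nulle.
  {\em Surfaces alg\'ebriques (Orsay, 1976--78)}, LNM 868, pp. 58--79, 1981.

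\bibitem[D2]{D2} P. Deligne (with L. Illusie),
  Cristaux ordinaires et coordonn\'ees canoniques.
  {\em Ibid.}, pp. 80--137.

\bibitem[DH]{DH} M. D'Addezio and P. van Hoften,
  Hecke orbits on Shimura varieties of Hodge type. arXiv:2205.10344.

\bibitem[F]{F} J.-M. Fontaine,
  {\em Groupes $p$-divisibles sur les corps locaux.}
  Ast\'erisque 47--48, 1977.

\bibitem[H]{H} T. Honda,
  On the theory of commutative formal groups.
  {\em J. Math. Soc. Japan} 22 (1970), 213--246.

\bibitem[Il]{Il} L. Illusie,
  Complexe de de Rham--Witt et cohomologie cristalline.
  {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 12 (1979), 501--661.

\bibitem[In]{In} K. Inoue,
  Construction of quasi-canonical liftings of K3 surfaces of finite height
  in odd characteristic. arXiv:2108.11227.

\bibitem[K1]{K1} N. Katz,
  Slope filtration of $F$-crystals.
  Ast\'erisque 63, pp. 113--163, 1979.

\bibitem[K2]{K2} N. Katz,
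  Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums.
  {\em Automorphic forms, representation theory and arithmetic
  (Bombay, 1979)}, pp. 165--246, 1981.

\bibitem[Ki]{Ki} W. Kim,
  On central leaves of Hodge-type Shimura varieties with parahoric level
  structure. arXiv:1703.04470.

\bibitem[NO]{NO} N. O. Nygaard and A. Ogus,
  Tate's conjecture for K3 surfaces of finite height.
  {\em Ann. of Math.} 122 (1985), 461--507.

\bibitem[Y]{Y} J.-D. Yu,
  Local structure of the moduli space of K3 surfaces over finite
  characteristic. arXiv:0704.3280.

\end{thebibliography}
\end{document}
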